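\documentclass[parskip=half]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mf}{\mathfrak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Homogeneous 3-Sasakian Manifolds Beyond the Riemannian Signature}
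\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\begin{center}\textbf{Abstract}\end{center}
We extend the classification of homogeneous 3-Sasakian manifolds, in the form given by \textsc{Goertsches}, \textsc{Roschig} and \textsc{Stecker} \cite{GRS}, to metrics of signature $(4p+3,4q)$, and we determine exactly when it remains finite. In every signature, the spaces with a transitive semisimple group correspond to real simple Lie algebras with a long root subalgebra $\mf{sp}(1)$. For $q=1$ and $p\geq1$ we show, with no assumption on the group, that there are precisely five simply connected spaces. For all $p\geq1$ and $q\geq2$ we construct continuous families. Together with the known case $p=0$, this proves that the list is finite if and only if $p=0$ or $q\leq1$.
\end{abstract}

\tableofcontents

\section{Introduction}

Riemannian homogeneous 3-Sasakian manifolds are very rigid. Each complex simple Lie algebra yields one simply connected example, there are no others, and the transitive connected group is unique \cite[Theorem 1.1]{GRS}. The definition also makes sense for metrics of signature $(4p+3,4q)$, and such metrics already occur over quaternionic Kähler (qK) manifolds of negative scalar curvature. The known proofs of the classification start from compactness, which is lost once $q>0$. This article determines what remains of the result. Throughout, $n=p+q\geq1$.

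A \emph{long root pair} $(\mf g,\mf k)$ consists of a real Lie algebra $\mf g$ whose complexification is simple of rank at least two, and a subalgebra $\mf k\cong\mf{sp}(1)$ whose complexification is the $\mf{sl}(2,\C)$ of a long (that is, maximal) root. The formulas of \cite{GRS} attach to it a simply connected 3-Sasakian manifold $M(\mf g,\mf k)$. For
\[ \mf g=\mf{su}(p+2,1)\,,\quad \mf{so}(p+4,1)\,,\quad \mf{sp}(p+1,1) \]
we take $\mf k$ inside $\mf{su}(p+2)$, $\mf{so}(p+4)$, $\mf{sp}(p+1)$ and write $M(\mf g)$. In the last two cases the stabilizer of a null line has a dense open orbit $M^\circ(\mf g)\subset M(\mf g)$. Our main result is the following

\begin{theorem}\label{main}
Let $M$ be a simply connected 3-Sasakian manifold of signature $(4p+3,4q)$, and let $G$ be a connected Lie group acting effectively and transitively by automorphisms.
\begin{enumerate}
\item[i)] If $G$ is semisimple, then $M\cong M(\mf g,\mf k)$ for a long root pair which is unique up to isomorphism, and $G=\Aut_0(M)$. Every long root pair occurs.
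\item[ii)] If $q\leq1$ and $G$ is not semisimple, then $q=1$ and $M$ is isomorphic to $M^\circ(\mf{so}(p+4,1))$ or $M^\circ(\mf{sp}(p+1,1))$.
\end{enumerate}
By contrast, let $p\geq1$, $q\geq2$ and $\ell=\min(p,q-1)$.
\begin{enumerate}
\item[iii)] There are simply connected homogeneous 3-Sasakian manifolds $M_S$ of signature $(4p+3,4q)$, where $S$ runs through a real $GL(\ell,\HH)$-module of dimension $\binom{2\ell+3}{4}$, such that $M_S\cong M_{S'}$ if and only if $S$ and $S'$ lie in the same orbit.
\end{enumerate}
\end{theorem}

The case $q=0$ is the theorem of \cite{GRS}. For $q=1$ we obtain a complete list:

\begin{corollary}\label{list}
For $p\geq1$ there are exactly five simply connected homogeneous 3-Sasakian manifolds of signature $(4p+3,4)$, namely
\begin{gather*}
M(\mf{su}(p+2,1))\,,\qquad M(\mf{so}(p+4,1))\,,\qquad M(\mf{sp}(p+1,1))\,,\\
M^\circ(\mf{so}(p+4,1))\,,\qquad M^\circ(\mf{sp}(p+1,1))\,.
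\end{gather*}
The first three are geodesically complete, and no proper connected subgroup of $\Aut_0$ is transitive on them. The last two are incomplete. The remaining homogeneous 3-Sasakian manifolds of this signature are one $\Z_2$-quotient each of $M(\mf g)$ and $M^\circ(\mf g)$, for $\mf g=\mf{sp}(p+1,1)$ and, if $p=1$, for $\mf g=\mf{so}(5,1)$.
\end{corollary}

The range $q\leq1$ is optimal:

\begin{corollary}\label{finite}
The number of simply connected homogeneous 3-Sasakian manifolds of signature $(4p+3,4q)$ is finite if $p=0$ or $q\leq1$, and uncountable otherwise. Counting all signatures, there are four such manifolds in dimension $7$, eleven in dimension $11$, and uncountably many in each dimension $4n+3\geq15$.
\end{corollary}

Passing to the space of Reeb leaves gives a statement about qK manifolds:

\begin{corollary}\label{qK}
A qK manifold of signature $(4p,4)$, $p\geq1$, with positive scalar curvature is locally symmetric if its automorphism group is transitive on the twistor space. In every indefinite signature $(4p,4q)\neq(4,4)$ there are uncountably many homogeneous qK manifolds with the same non-zero scalar curvature.
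\end{corollary}

Section \ref{fund} fixes the basic notions and Section \ref{hist} reviews earlier work. The model spaces are built in Section \ref{const}. Part i) of Theorem \ref{main} is proved in Section \ref{semi} and part ii), the main step, in Section \ref{ideals}. Section \ref{quot} finishes the proof of Corollary \ref{list}, and Section \ref{wild} proves part iii). In Section \ref{compl} we show that geodesic completeness does not single out the spaces $M(\mf g,\mf k)$ when $p\geq1$ and $q\geq2$. We do not classify the complete spaces in that range. The last two corollaries are derived in Section \ref{cons}.

\section{Fundamentals of Indefinite 3-Sasakian Geometry}\label{fund}

It is convenient to work on the cone.

\begin{definition}
A connected pseudo-Riemannian manifold $(M,g)$ is \emph{3-Sasakian} if its cone $C=\R_{>0}\times M$, with the metric $dr^2+r^2g$, is equipped with parallel orthogonal complex structures $I_1$, $I_2$, $I_3=I_1I_2$.
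\end{definition}

We denote the cone metric by $g$ as well and identify $M$ with $\{r=1\}$. The Euler field $E=r\partial_r$ satisfies $\nabla E=\id$. Conversely, if a hyperkähler manifold carries such a field, then $\{g(E,E)=1\}$ is 3-Sasakian. The Reeb fields are $\xi_i=-I_iE$ and the contact forms on $M$ are $\eta_i=g(\xi_i,\cdot)$. The Kähler forms of the cone are
\[ g(I_i\cdot,\cdot)=-\tfrac12\,d(r^2\eta_i)\,, \]
so the contact forms determine the whole structure. An \emph{isomorphism} is a diffeomorphism preserving them, and $M$ is \emph{homogeneous} if $\Aut(M)$ is transitive.

We write $\HH V=V+\sum_iI_iV$ for a real subspace $V\subset T_yC$. The cone has signature $(4p+4,4q)$, so a negative semidefinite quaternionic subspace has quaternionic dimension at most $q$. We use \textsc{Hitchin}'s lemma \cite[Lemma 6.8]{Hit}, whose proof is valid in any signature: an almost hyper-Hermitian metric with three closed fundamental forms is hyperkähler.

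An infinitesimal automorphism $X$ of $M$ is extended to $C$ so as to commute with $E$. Then $\rho_X:=\nabla X$ is skew-symmetric, commutes with the $I_i$ and satisfies $\rho_XE=X$. We let $[X,Y]$ be the \emph{negative} of the bracket of vector fields, so that it agrees with the Lie algebra bracket of a group acting from the left. The \emph{moment map} of $X$ is
\[ \mu^X:C\to\R^3\,,\qquad \mu_i^X=g(\xi_i,X)=g(E,I_iX)\,. \]

\begin{lemma}
For infinitesimal automorphisms $X,X',Y$ we have
\begin{gather}
d\mu_i^X=2g(I_iX,\cdot)\,,\qquad \mu_i^{[X,Y]}=Y\mu_i^X=2g(I_iX,Y)\,,\qquad \xi_i\mu_j^X=2\eps_{ijk}\mu_k^X\,,\label{mom}\\
Y\,g(X,X')=-g([Y,X],X')-g(X,[Y,X'])\,.\label{kil}
\end{gather}
\end{lemma}
\begin{proof}
We compute $d\mu_i^X(v)=g(v,I_iX)+g(E,\rho_XI_iv)=2g(I_iX,v)$. Inserting a Reeb field gives the third formula. The others hold because $Y$ preserves $g$ and $\xi_i$.
\end{proof}

Now let a connected group $G$ act effectively and transitively. We fix $x\in M$, write $\mf h\subset\mf g$ for its isotropy algebra, and put $\alpha_i(X)=\mu_i^X(x)$ and $\alpha=(\alpha_1,\alpha_2,\alpha_3)$.

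\begin{remark}\label{rot}
The Reeb flows preserve the functions $g(X,X')$, and by \eqref{mom} they rotate all moment maps simultaneously through the group $SO(3)$. Consider a subspace of $\R^3$ or a symmetric $3\times3$ matrix which is built $G$-invariantly from the values of these functions and maps at a point. It is constant on $M$, and therefore $SO(3)$-invariant. So the subspace is $0$ or $\R^3$, and the matrix is scalar.

Also, an ideal of $\mf g$ on which $\alpha$ vanishes is zero. Indeed, its moment maps vanish identically, and \eqref{mom} applies.
\end{remark}

\begin{lemma}\label{compare}
Let $M$ be simply connected, and let $\widehat M$ be a homogeneous 3-Sasakian manifold of the same dimension, with data $\widehat{\mf g},\widehat{\mf h},\widehat\alpha$. If $\phi:\mf g\to\widehat{\mf g}$ is a homomorphism with $\widehat\alpha\circ\phi=\alpha$, then $\phi$ induces a local isomorphism $M\to\widehat M$. It is a covering of an open orbit of the group generated by $\phi(\mf g)$.
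\end{lemma}
\begin{proof}
By \eqref{mom}, $\mf h=\{X\mid\alpha([X,\mf g])=0\}$, and likewise for $\widehat{\mf h}$. Hence $\phi^{-1}(\widehat{\mf h})\subset\mf h$. Comparing dimensions shows that equality holds and that $\mf g/\mf h\to\widehat{\mf g}/\widehat{\mf h}$ is bijective. The stabilizer of $x$ in the universal cover of $G$ is connected, so $\phi$ induces an equivariant local diffeomorphism. It preserves the contact forms at $x$, and hence everywhere.
\end{proof}

\section{History of the Problem}\label{hist}

The Riemannian list is due to \textsc{Boyer}, \textsc{Galicki} and \textsc{Mann} \cite{BGM}, who deduced it from the work of \textsc{Wolf} \cite{Wolf} and \textsc{Alekseevskii} \cite{Al1}. \textsc{Draper}, \textsc{Ortega} and \textsc{Palomo} \cite{DOP} described the structure tensors, and \textsc{Goertsches}, \textsc{Roschig} and \textsc{Stecker} \cite{GRS} gave a direct proof and showed that the transitive group is unique. The recent proofs of the LeBrun--Salamon conjecture \cite{OAI,HLW} replace homogeneity by regularity in the compact Riemannian case. They concern Fano twistor spaces and do not apply to indefinite metrics.

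The case $p=0$ is governed by Riemannian qK manifolds of negative scalar curvature. Those with a simply transitive completely solvable group, the \emph{Alekseevskii spaces}, were classified in \cite{Al2,dWVP,Co1}. \textsc{Böhm} and \textsc{Lafuente} showed that there are no further homogeneous ones. We need the following summary of these results, and only for Corollary \ref{finite}.

\begin{theorem}[\cite{BL,Al2,dWVP,Co1}]\label{neg}
Every homogeneous Riemannian qK manifold of negative scalar curvature is an Alekseevskii space. Up to homothety there are finitely many of these in each dimension, and those of dimension $8$ are symmetric.
\end{theorem}

Their 3-Sasakian bundles are homogeneous, see \cite{Co2,ADS}.

For $p,q\geq1$, \textsc{Alekseevsky} and \textsc{Cortés} \cite{AC2} classified the \emph{symmetric} qK spaces of non-zero scalar curvature. These are the leaf spaces of the manifolds $M(\mf g,\mf k)$. \textsc{Cortés} \cite{Co2} constructed further homogeneous examples from Clifford modules. Both spaces $M^\circ(\mf g)$ belong to his family, and the graded algebras that emerge in Section \ref{ideals} are modelled on his extended Poincaré algebras. What is new in Corollary \ref{list} is that nothing else exists. The closest earlier classification in index $4$ is due to \textsc{Cortés} and \textsc{Meinke} \cite{CM}. It covers almost quaternionic spaces, but assumes a quaternionically irreducible isotropy group. We make no assumption on the isotropy representation.

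Our proof of part i) follows \cite{GRS} in studying the Killing duals of the contact forms. The additional difficulty is that these might be null vectors. For part ii) we show that the group acts conformally on a minimal Abelian ideal, and that this forces a grading of $\mf g$ which determines the structure. Part iii) combines two known constructions: the qK metrics on bundles over hyperkähler manifolds \cite{GLPS,Fow}, and the indefinite hyperkähler symmetric spaces of \cite{AC1}.

\section{Constructing the Model Spaces}\label{const}

Let $(\mf g,\mf k)$ be a long root pair with Killing form $B$. Let $\mf h$ be the centralizer of $\mf k$, and put $\mf g_1=(\mf h\oplus\mf k)^{\perp}$ and $\mf m=\mf k\oplus\mf g_1$. Choose a basis of $\mf k$ with $[X_i,X_j]=2\eps_{ijk}X_k$. Any two such bases are conjugate. By \cite[Proposition 5.4]{GRS}, $\mf g_1^\C$ is a sum of two-dimensional $\mf k$-modules. So the $\ad_{X_i}$ satisfy the quaternion relations on $\mf g_1$, and $B(X_i,X_i)=-4(n+2)$, where $4n=\dim\mf g_1$.

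Let $\widetilde G$ be the simply connected group of $\mf g$ and $\widetilde H$ the connected subgroup of $\mf h$. We equip $M(\mf g,\mf k)=\widetilde G/\widetilde H$ with the invariant tensors given by $\xi_i=X_i$ and
\[ g=-\frac{B|_{\mf k}}{4(n+2)}\oplus-\frac{B|_{\mf g_1}}{8(n+2)}\,,\qquad \varphi_i=\tfrac12\ad_{X_i}|_{\mf k}\oplus\ad_{X_i}|_{\mf g_1}\,,\qquad \eta_i=g(\xi_i,\cdot)\,. \]

\begin{proposition}\label{model}
The space $M(\mf g,\mf k)$ is a geodesically complete homogeneous 3-Sasakian manifold. Every germ of an infinitesimal automorphism belongs to $\mf g$.
\end{proposition}
\begin{proof}
The formulas $I_iE=-\xi_i$ and $I_iv=\varphi_iv+\eta_i(v)E$, for $v\in TM$, define an almost hyper-Hermitian structure on the cone. For $X,Y\in\mf m$,
\[ d\eta_i(X,Y)=\frac{B(X_i,[X,Y])}{4(n+2)}=\frac{B([X_i,X],Y)}{4(n+2)}=-2g(\varphi_iX,Y)\,. \]
Hence the fundamental forms are $-\frac12d(r^2\eta_i)$, and \textsc{Hitchin}'s lemma applies.

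The metric induced by $-B/(8(n+2))$ on all of $\mf m$ is complete, since its geodesics are orbits of one-parameter groups. Its Hamiltonian on $T^*M$ differs from that of $g$ by a multiple of $\sum_i\langle\cdot,\xi_i\rangle^2$. This function has a complete flow, and it Poisson commutes with both Hamiltonians because the $\xi_i$ are Killing fields of both metrics. So $g$ is complete.

Let $\mf g'=\mf g+\mf h'$ be the algebra of germs of infinitesimal automorphisms at the base point, where $\mf h'$ is its isotropy algebra. Conjugation by $\exp(\pi X_1)$ induces an automorphism $\sigma$ of $M(\mf g,\mf k)$ whose differential is $1$ on $\mf k$ and $-1$ on $\mf g_1$. This differential commutes with the faithful isotropy representation of $\mf h'$, so $\sigma$ fixes $\mf h'$. Thus $\mf g_1$ is the whole $(-1)$-eigenspace of $\sigma$ in $\mf g'$, and $\mf g=\mf g_1+[\mf g_1,\mf g_1]$ is an ideal of $\mf g'$. Being simple, it is complemented by its centralizer. An element of the centralizer has a moment map which is constant along $M$, so it vanishes by \eqref{mom}.
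\end{proof}

\begin{remark}\label{qone}
Choose a Cartan decomposition $\mf g=\mf c\oplus\mf c^\perp$ with $\mf k\subset\mf c$. Then $4q=\dim(\mf g_1\cap\mf c^\perp)$, and $q=0$ if and only if $\mf g$ is compact. The other values can be read off from the list in \cite{AC2}. One has $q=b$ for $\mf{su}(a,b)$, $\mf{so}(a,b)$ and $\mf{sp}(a,b)$ with $\mf k$ in the first block. One has $q=a-1$ for $\mf{su}^*(2a)$ and $q=a-2$ for $\mf{so}^*(2a)$, and $q\geq2$ for the non-compact exceptional algebras. Since $\mf{su}^*(4)\cong\mf{so}(5,1)$ and $\mf{so}^*(6)\cong\mf{su}(3,1)$, the pairs with $q=1$ are the three series from the introduction.
\end{remark}

The space $M(\mf{sp}(p+1,1))$ is the quadric $\{\langle v,v\rangle=1\}$ in $\HH^{p+1,1}$. The space $M(\mf{so}(p+4,1))$ fibers, by its Reeb leaves, over the manifold of oriented positive definite $4$-planes $\Pi\subset\R^{p+4,1}$. Fix a null vector $e\neq0$, and define $M^\circ(\mf g)$ by the condition $\langle e,v\rangle\neq0$ or $\langle e,\Pi\rangle\neq0$, respectively.

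\begin{proposition}\label{open}
The space $M^\circ(\mf g)$ is simply connected, and the connected stabilizer of the line through $e$ is transitive on it. It equals $M(\mf g)$ if $p=0$, and it is incomplete if $p\geq1$.
\end{proposition}
\begin{proof}
The complement is a closed submanifold of codimension four, which is non-empty exactly when $p\geq1$. This gives all statements except transitivity. For that it suffices to see that all orbits in the connected set $M^\circ(\mf g)$ are open.

Rescale $e$ so that $\langle e,v\rangle=1$, or so that its projection $e_\Pi$ to $\Pi$ is a unit vector. By Witt's theorem, all such pairs $(v,e)$ are congruent, and so are all such pairs $(\Pi,e)$ up to orientation. This settles the first case. In the second case the rotations of $\Pi$ which fix $e_\Pi$ also fix $e$. Their Lie algebra projects onto both simple ideals of $\mf{so}(\Pi)$, so the orbit also contains the Reeb directions.
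\end{proof}

\section{Deconstructing Spaces with a Semisimple Group}\label{semi}

Assume that $\mf g$ is semisimple. For $y\in C$ define $A_i(y)\in\mf g$ by $B(A_i(y),X)=\mu_i^X(y)$, and put $A_i=A_i(x)$.

\begin{lemma}
There is a constant $c\neq0$ such that the elements $X_i=A_i/c$ take the values $\xi_i$ at $x$, commute with $\mf h$, and satisfy $[X_i,X_j]=2\eps_{ijk}X_k$.
\end{lemma}
\begin{proof}
Remark \ref{rot} gives $B(A_i(y),A_j(y))=c\,r^4\delta_{ij}$ for some constant $c$. We differentiate the case $i=j$ at $x$, using \eqref{mom}, and obtain $4g(I_iA_i,\cdot)=4c\,g(E,\cdot)$. So $A_i$ has the value $c\,\xi_i$ at $x$.

Next, $B([Y,A_j],X)=\alpha_j([X,Y])=d\mu_j^X(Y_x)$. Hence $\mf h$ commutes with the $A_j$. Moreover, if $Y_i\in\mf g$ has the value $\xi_i$ at $x$, then
\[ [Y_i,A_j]=2\eps_{ijk}A_k\,. \]
It remains to exclude $c=0$. In that case the $A_i$ lie in $\mf h$, so they commute with each other. The elements $A_1\pm\mathrm iA_2$ are eigenvectors of $\ad_{Y_3}$ with non-zero eigenvalues, hence nilpotent. Therefore $A_1$ is nilpotent. As it commutes with $Y_1$, we reach the contradiction $1=\alpha_1(Y_1)=\tr(\ad_{A_1}\ad_{Y_1})=0$.
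\end{proof}

\begin{proposition}
With $\mf k=\langle X_1,X_2,X_3\rangle$, the pair $(\mf g,\mf k)$ is a long root pair, and $\mf h$ is the centralizer of $\mf k$.
\end{proposition}
\begin{proof}
By \eqref{mom}, an element $X$ commutes with $X_1$ if and only if $I_1X_x\in\R E$. So the centralizer of $X_1$ is $\mf h\oplus\R X_1$, and that of $\mf k$ is $\mf h$. Let $\mf g_1$ be a $\mf k$-invariant complement of $\mf h\oplus\mf k$. It has dimension $4n$, and every irreducible summand of $\mf g_1^\C$ has dimension at least two.

Similarly, $X\in\mf g^\C$ commutes with $X_2+\mathrm iX_3$ if and only if $JX_x\in\C E$, where $J=I_2+\mathrm iI_3$. The kernel and the image of $J$ both equal one eigenspace of $I_1$. This is a maximal isotropic subspace, of dimension $2n+2$, which does not contain $E$. So the condition reads $X_x\in\ker J\cap E^\perp$, and the centralizer has dimension $\dim\mf h+2n+1$. This dimension is the number of irreducible $\mf k^\C$-summands of $\mf g^\C$. Consequently $\mf g_1^\C$ has $2n$ summands, and all of them are two-dimensional.

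In particular, $\mf k^\C$ is the only three-dimensional summand. It therefore projects non-trivially to only one simple ideal of $\mf g^\C$. The other simple ideals commute with $\mf k$, so their sum is the complexification of an ideal contained in $\mf h$, which is zero. Thus $\mf g^\C$ is simple.

The eigenvalues of $\ad(-\mathrm iX_1)$ are $0,\pm1,\pm2$, and the eigenspaces for $\pm2$ are lines in $\mf k^\C$. For a Cartan subalgebra containing $X_1$, these lines are opposite root spaces with coroot $-\mathrm iX_1$. The root is maximal by \cite[Lemma 4.1]{GRS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} i)]
We have $\alpha_i=B(X_i,\cdot)/B(X_i,X_i)$, and these are the contact forms of $M(\mf g,\mf k)$. Lemma \ref{compare} gives $M\cong M(\mf g,\mf k)$. By Proposition \ref{model}, every pair occurs and $\mf g$ is the full automorphism algebra, so $G=\Aut_0(M)$. The pair is unique because $\mf k$ is spanned by the Killing duals of the contact forms at a point.
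\end{proof}

\section{Deconstructing Spaces with an Abelian Ideal}\label{ideals}

Assume now that $\mf g$ is not semisimple. Let $\mf a$ be a minimal non-zero Abelian ideal, of dimension $m$. For $y\in C$ we define a symmetric form on $\mf a$ by $b_y(X,X')=g_y(X,X')$. It has constant rank. For $X,X'\in\mf a$ we have $\rho_XX'=\rho_{X'}X$. Together with \eqref{mom}, this gives
\begin{equation}\label{ab}
g(I_iX,X')=0\,,\qquad v\,b(X,X')=-2g(v,\rho_XX')\quad\text{for } v\in TC\,.
\end{equation}
By Remark \ref{rot}, $\alpha:\mf a\to\R^3$ is onto. Unless stated otherwise, everything is evaluated at $x$. The first lemma holds in any signature.

\begin{lemma}\label{kappa}
If $\alpha$ vanishes on the radical of $b$, then $q\geq3$.
\end{lemma}
\begin{proof}
By homogeneity the moment maps vanish on $\rad b_y$ for all $y$. Near $x$ we can therefore choose smooth maps $y\mapsto Z_i(y)\in\mf a$ with $b_y(Z_i(y),X)=\mu_i^X(y)$. The matrix $b_y(Z_i(y),Z_j(y))$ does not depend on this choice. By Remark \ref{rot} it equals $\kappa r^2\delta_{ij}$ for a constant $\kappa$. We differentiate at $x$ and regard $Z_i=Z_i(x)$ as fixed elements of $\mf a$:
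\[ 2\kappa\,\delta_{ij}\,g(E,v)=d\mu_i^{Z_j}(v)+d\mu_j^{Z_i}(v)-v\,b(Z_i,Z_j)\,. \]
Take $v=I_1Z_l$. Then $g(E,v)=\kappa\delta_{1l}$, and \eqref{mom} and \eqref{ab} yield
\[ g(I_1\rho_{Z_i}Z_j,Z_l)=\kappa\,(\delta_{1i}\delta_{jl}+\delta_{1j}\delta_{il}-\kappa\,\delta_{1l}\delta_{ij})\,. \]
The left-hand side is symmetric in $j$ and $l$, because $I_1\rho_{Z_i}$ is self-adjoint. Comparing $(i,j,l)=(2,2,1)$ with $(2,1,2)$ gives $-\kappa^2=\kappa$, so $\kappa\leq0$.

By \eqref{ab}, the quaternionic span of the values of $Z_1,Z_2,Z_3$ is therefore negative semidefinite. These values are independent over $\HH$. Indeed, pairing a relation with $X$ and $I_kX$, for $X\in\mf a$, gives real relations between the independent forms $\alpha_i|_{\mf a}$. Hence $q\geq3$.
\end{proof}

From now on let $q\leq1$. Lemma \ref{kappa} and Remark \ref{rot} give $\alpha(\rad b)=\R^3$. Let $A\subset T_xM$ be the space of values of $\mf a$. By \eqref{ab}, the values of $\rad b$ span a null quaternionic subspace $U$ which is orthogonal to $\HH A$. It is not orthogonal to $E$. So $q=1$ and $U=\HH u$ for a unique vector $u$ with
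\[ g(u,E)=r^2\,,\qquad g(u,I_iE)=0\,. \]
Doing this at every point defines a $G$-invariant vector field $u$ on $C$. The field $D=u-E$ is orthogonal to $\HH E$, and $g(D,D)=-1$ on $M$. Reversing the sign of $g$ on $\HH D$ gives an invariant Riemannian metric on $M$. So $\mf h$ acts faithfully and skew-symmetrically on a Euclidean space, and therefore
\begin{equation}\label{nonil}
\mf h\ \text{contains no non-zero $\ad$-nilpotent element of }\mf g\,.
\end{equation}
In particular $\mf a\cap\mf h=0$, and we identify $\mf a$ with $A$.

The radical $\mf a_0=\rad b$ fills out $U\cap E^\perp$. From now on $Z_i$ denotes its basis with values $-I_iu$, so that $\alpha_i(Z_j)=\delta_{ij}$. Put $\mf a_1=\mf a\cap\ker\alpha$ and $W=(\HH E+\HH A)^\perp$. Then
\[ \mf a=\mf a_0\oplus\mf a_1\,,\qquad T_xC=(\HH E\oplus U)\oplus\HH\mf a_1\oplus W\,. \]
The three summands on the right are orthogonal, and the last two are positive definite. By \eqref{ab}, $\HH\mf a_1=\mf a_1\oplus\bigoplus_iI_i\mf a_1$ is an orthogonal sum, so $p=m-3+\dim_\HH W$.

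\begin{lemma}\label{s}
There is a $b$-symmetric endomorphism $s$ of $\mf a_1$ with $\rho_Xu=sX$ for all $X\in\mf a_1$.
\end{lemma}
\begin{proof}
For each $y$ there is a unique $Z_i(y)\in\mf a$ with value $-I_iu$ at $y$. Differentiating this identity gives $\rho_{Z_i}\equiv-I_i\nabla u$ modulo $A$. So the maps $I_i\rho_{Z_i}:T_xC\to T_xC/\HH A$ coincide for $i=1,2,3$. The first commutes with $I_1$ and the second anticommutes with it, so they all vanish. Hence
\[ \rho_Xu=I_i\rho_XZ_i=I_i\rho_{Z_i}X\in\HH A\,. \]
Since $\rho_X(\HH E)=\HH X$ is orthogonal to $u$, the vector $\rho_Xu$ lies in $\HH A\cap(\HH E)^\perp=\HH\mf a_1$.

For $X'\in\mf a$, equations \eqref{ab} and \eqref{kil} give
\[ g(\rho_Xu,I_iX')=g(\rho_{Z_i}X,X')=-\tfrac12X'\,b(Z_i,X)=0\,. \]
Thus $\rho_Xu\in\mf a_1$. Symmetry follows from $2g(\rho_Xu,X')=u\,b(X,X')$.
\end{proof}

We make $\mf a$ a Euclidean space by using $b$ on $\mf a_1$ and declaring $Z_1,Z_2,Z_3$ to be an orthonormal basis of its orthogonal complement. For $Y\in\mf g$ we define numbers $\lambda(Y),\beta_i(Y)$ and vectors $v_i(Y)\in\mf a_1$ by
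\[ \lambda(Y)=-2g(u,Y)\,,\qquad \beta_i(Y)=-g(I_iu,Y)\,,\qquad b(v_i(Y),X)=-2g(I_iX,Y)\,. \]
The sum $\R E\oplus U\oplus\bigoplus_iI_i\mf a_1$ is direct, and the values of $\mf g$ fill out $E^\perp$. Therefore
\begin{equation}\label{onto}
(\lambda,\beta,v):\mf g\to\R\oplus\R^3\oplus\mf a_1^3\quad\text{is onto.}
\end{equation}
We view $v$ as the linear map $\mf a_0\to\mf a_1$ with columns $v_i$. Finally, we fix $\delta\in\mf g$ with $\delta_x=D$. Then $\lambda(\delta)=2$, $\beta(\delta)=0$ and $v(\delta)=0$.

\begin{proposition}\label{conf}
The algebra $\mf g$ acts conformally on $\mf a$. More precisely,
\[ \ad_Y|_{\mf a}=\lambda(Y)\,\id+\begin{pmatrix}R&v^T\\-v&L\end{pmatrix}\,,\qquad R_{ij}=-2\eps_{ijk}\beta_k(Y)\,,\quad v=v(Y)\,,\quad L^T=-L\,. \]
\end{proposition}
\begin{proof}
The $Z_i$-component of $[Y,X]$ is $\alpha_i([Y,X])=-2g(I_iX,Y)$. This gives the upper two blocks. For $X\in\mf a_1$, equations \eqref{kil} and \eqref{ab} and Lemma \ref{s} give
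\[ b([Y,Z_i],X)=-Y\,b(Z_i,X)=2g(Y,\rho_XZ_i)=-2g(Y,I_isX)=b(sv_i,X)\,. \]
So the lower left block is $sv$. We define $L=L(Y)$ by the lower right block and put $F(Y)=Ls+sL^T$.

Let $Y'$ be a second element, with blocks $R',v',L'$. The upper right block of the commutator shows that
\[ v([Y,Y'])=vR'-v'R+L'^Tv-L^Tv'\,, \]
while its lower left block is $svR'-sv'R+Lsv'-L'sv$. The latter must equal $s\,v([Y,Y'])$, which means that
\[ F(Y)\,v(Y')=F(Y')\,v(Y)\,. \]
Suppose that $v_j(Y)=0$ for some $j$. The $j$-th column then reads $F(Y)v_j(Y')=0$, so $F(Y)=0$ by \eqref{onto}. Such elements $Y$ span $\mf g$. Hence $F=0$.

It follows that $L$ preserves the image of $s$, so $\mf a_0\oplus s(\mf a_1)$ is an ideal of $\mf g$. By minimality, $s$ is invertible.

On $\mf a_1$ we have $D\,b=u\,b-E\,b=2b(s\cdot,\cdot)-2b$. Comparing with \eqref{kil} for $Y=\delta$ gives $L+L^T=-2(1+s)$, where $L=L(\delta)$. If $X$ is a unit eigenvector of $s$ with eigenvalue $t$, then
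\[ 0=b(F(\delta)X,X)=2t\,b(LX,X)=-2t(1+t)\,. \]
Thus $s=-1$, and the equation $F=0$ says that every $L(Y)$ is skew-symmetric.
\end{proof}

Let $\mf g^j\subset\mf g$ be the real subspace belonging to the generalized eigenvalues of $\ad_\delta$ with real part $j$. These subspaces form a grading of $\mf g$.

\begin{lemma}\label{grading}
We have $\mf g=\mf g^0\oplus\mf g^1\oplus\mf g^2$ with $\mf g^2=\mf a$. Taking the $W$-component of the value at $x$ identifies $\mf g^1$ with $W$, and then
\[ \alpha_i([w,w'])=2g(I_iw,w')\qquad\text{for } w,w'\in\mf g^1\,. \]
Moreover, $\alpha=\beta$ on $\mf g^0$ and $\alpha=0$ on $\mf g^1$.
\end{lemma}
\begin{proof}
By \eqref{mom},
\begin{equation}\label{del}
\alpha_i([\delta,Y])=2g(I_iu-I_iE,Y)=2\alpha_i(Y)-2\beta_i(Y)\qquad\text{for all } Y\in\mf g\,.
\end{equation}
Let $\mf s=\ker(\lambda,\beta,v)$. This is the stabilizer of the triple $\alpha|_{\mf a}$, so it is a subalgebra. It is normalized by $\delta$, which rescales that triple. Its values at $x$ form the space $A\oplus W$. Since $D$ is $G$-invariant, $\delta$ also normalizes $\mf h$. We compute the real parts of the eigenvalues of $\ad_\delta$ along the chain $\mf h\subset\mf h\oplus\mf a\subset\mf s\subset\mf g$.

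On $\mf h$ they are zero by \eqref{nonil}, because elements of $\mf g^j$ are $\ad$-nilpotent for $j\neq0$. On $\mf a$ they equal $2$ by Proposition \ref{conf}. The space $\mf g/\mf s$ is a quotient of the image of $\mf g$ in $\mf{co}(\mf a)$, on which $\delta$ acts by the commutator with a skew-symmetric matrix. So the real parts on $\mf g/\mf s$ are zero.

On $\mf s$, the forms $\alpha_i([Y,Y'])=2g(I_iY,Y')$ depend only on the $W$-components. Equation \eqref{del}, applied to $[Y,Y']\in\mf s$, shows that $\ad_\delta-1$ infinitesimally preserves all three forms on $\mf s/(\mf h\oplus\mf a)\cong W$. It is therefore skew-symmetric for the positive definite metric which they determine. So the real parts on this quotient equal $1$. This proves everything but the last sentence.

Proposition \ref{conf} gives $\beta\circ\ad_\delta=0$. By \eqref{del}, $(\alpha-\beta)\circ\ad_\delta=2(\alpha-\beta)$, so $\alpha-\beta$ vanishes on $\mf g^0\oplus\mf g^1$. Finally, $\beta$ vanishes on $\mf g^1\subset\mf s$.
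\end{proof}

\begin{lemma}\label{dich}
Either $m=3$ or $W=0$.
\end{lemma}
\begin{proof}
Let $m\geq4$. Then the manifold of triples of orthogonal vectors of equal non-zero length in $\mf a^*$ is connected. It carries a Riemannian metric which is invariant under the linear conformal group. The group generated by $\ad\,\mf g^0$ acts on it, and the orbit of $\alpha|_{\mf a}$ is open by \eqref{onto} and Proposition \ref{conf}. An open orbit of a group of Riemannian isometries is also closed, so this orbit contains $(\alpha_1,\alpha_2,-\alpha_3)|_{\mf a}$.

By Lemma \ref{grading}, some linear automorphism of $W$ therefore takes the Kähler forms $(\omega_1,\omega_2,\omega_3)$ to $(\omega_1,\omega_2,-\omega_3)$. It commutes with $I_3$, since $\omega_2=-\omega_1(I_3\cdot,\cdot)$. Hence it reverses the sign of the positive definite form $\omega_3(\cdot,I_3\cdot)$. This forces $W=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} ii)]
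Put $\mf n=\mf g^1\oplus\mf a$. By Lemmas \ref{grading} and \ref{dich}, $\mf n$ is either the Abelian algebra $\R^{p+3}$ or the quaternionic Heisenberg algebra $\HH^p\oplus\im\HH$. In both cases it is determined by $p$ up to isomorphism, together with the Euclidean structure of $\mf a$ and the vectors $Z_i$.

Let $\mf d$ be the algebra of grading-preserving derivations of $\mf n$ which are conformal on $\mf a$. It is $\mf{co}(p+3)$ in the first case and $\R\oplus\mf{sp}(1)\oplus\mf{sp}(p)$ in the second. Put $\mf p=\mf d\ltimes\mf n$. We define $\widehat\alpha:\mf p\to\R^3$ to be $\alpha$ on $\mf a$ and zero on $\mf g^1$. On $\mf d$ we let it be the vector $\beta$ read off from the upper left block as in Proposition \ref{conf}. In each of the two cases, the pair $(\mf p,\widehat\alpha)$ depends only on $p$. The homomorphism
\[ \phi:\mf g=\mf g^0\ltimes\mf n\to\mf p\,,\qquad Y+X\mapsto\ad_Y|_{\mf n}+X \]
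satisfies $\widehat\alpha\circ\phi=\alpha$ by Lemma \ref{grading}. It is injective by Remark \ref{rot}.

We first apply this to the two spaces of Proposition \ref{open}. The stabilizers of a null line in $\mf{so}(p+4,1)$ and $\mf{sp}(p+1,1)$ have minimal Abelian ideals of dimensions $p+3$ and $3$. Each has the same dimension as the corresponding algebra $\mf p$. So $\phi$ is an isomorphism for them, and the two pairs $(\mf p,\widehat\alpha)$ are exactly the data of the two spaces $M^\circ$.

For general $M$, Lemma \ref{compare} now gives a covering of an open orbit in one of the spaces $M^\circ$. As shown above, $\mf p$ preserves a Riemannian metric on $M^\circ$, so this orbit is all of $M^\circ$. Since $M^\circ$ is simply connected, the covering is an isomorphism.
\end{proof}

\section{Why Only \texorpdfstring{$\Z_2$}{Z2}-Quotients Occur}\label{quot}

\begin{proof}[Proof of Corollary \ref{list}]
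Theorem \ref{main} and Remark \ref{qone} leave only the five listed spaces. By Propositions \ref{model} and \ref{open} they are distinguished by their local automorphism algebras and by completeness. A connected transitive group on one of the complete spaces is semisimple by part ii) of the theorem, so it equals $\Aut_0$ by part i).

Now let $M/\Gamma$ be homogeneous, where $M$ is $M(\widehat{\mf g})$ or $M^\circ(\widehat{\mf g})$. Then $\Gamma$ commutes with a connected transitive group $G$, whose Lie algebra $\mf g$ lies in $\widehat{\mf g}$ by Proposition \ref{model}. Each $\gamma\in\Gamma$ induces an automorphism of $\widehat{\mf g}$ which fixes $\mf g$ pointwise. We claim that it is the identity.

This is clear if $\mf g=\widehat{\mf g}$. Otherwise $\mf g$ contains $\delta$ and the nilradical $\mf n$ of the parabolic subalgebra $\mf p\subset\widehat{\mf g}$. Since $\widehat{\mf g}/\mf p\cong\mf n^*$, the real parts of the eigenvalues of $\ad_\delta$ define a grading $\widehat{\mf g}=\mf n^-\oplus\widehat{\mf g}^0\oplus\mf n$. The Killing form pairs $\mf n^-$ with $\mf n$. So $\gamma$ fixes $\mf n^-$ as well, and these two subspaces generate $\widehat{\mf g}$.

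Consequently $\gamma$ preserves the moment maps of $\widehat{\mf g}$. Write $M(\widehat{\mf g})=\widetilde G/\widetilde H$ with base point $x\in M$. Then $\gamma(x)=a\widetilde H$, where $a$ centralizes $\mf k$. The centralizer of the elliptic element $X_1$ is connected, so it is $\widetilde H\exp(\R X_1)$. Hence $a\in\widetilde H\cup\exp(\pi X_1)\widetilde H$, as in \cite[Section 10]{GRS}. Since $\gamma$ commutes with $G$, it is either the identity or the time-$\pi$ flow $z$ of $\xi_1$.

Conversely, $z$ is an automorphism with $z^2=\id$ which commutes with $G$. It acts either trivially or freely. To decide which, let $\mf l$ be the simple ideal of $\mf c$ containing $\mf k$. The space $M(\widehat{\mf g})$ retracts onto the orbit of $\mf l$ through $x$, which is therefore the simply connected Riemannian space $M(\mf l,\mf k)$. By \cite[Proposition 10.3]{GRS}, $z$ acts non-trivially there exactly when $\mf l$ is symplectic. This happens for $\mf l=\mf{sp}(p+1)$ and $\mf l=\mf{so}(5)$.
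\end{proof}

\section{Why There Is No Finite List in the Remaining Signatures}\label{wild}

In this section tangent spaces of hyperkähler manifolds are right $\HH$-modules. We combine the metric and the Kähler forms into a quaternion-valued Hermitian form $\langle\cdot,\cdot\rangle$.

Let $N$ be a simply connected hyperkähler manifold of signature $(4p,4q-4)$, and suppose that there is an $\im\HH$-valued one-form $\theta$ with $d\theta=2\im\langle\cdot,\cdot\rangle_N$. On $\HH^\times\times\HH\times N$, with coordinates $(a,y,z)$, put $\tau=dy+\theta a$. We identify each tangent space with $\HH\oplus\HH\oplus T_zN$ by $v\mapsto(da(v),\tau(v),dz(v)a)$ and set
\[ \langle v,w\rangle=\overline{da(v)}\,\tau(w)+\overline{\tau(v)}\,da(w)+\bar a\,\langle dz(v),dz(w)\rangle_N\,a\,. \]
This is the cone version of the ansatz in \cite{GLPS,Fow}.

\begin{lemma}\label{ansatz}
The hypersurface $M_N=\{2\re(\bar ay)=1\}$ is a simply connected 3-Sasakian manifold of signature $(4p+3,4q)$. It is homogeneous provided that $N$ is a homogeneous hyperkähler manifold and that for every $c\in\HH^\times$ there is a diffeomorphism $\psi$ of $N$ with $\psi^*\langle\cdot,\cdot\rangle_N=\bar c\,\langle\cdot,\cdot\rangle_N\,c$.
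\end{lemma}
\begin{proof}
We have
\[ 2\im\langle\cdot,\cdot\rangle=d\bar a\wedge\tau+\bar\tau\wedge da+\bar a\,d\theta\,a=d\bar a\wedge dy+d\bar y\wedge da+d(\bar a\theta a)\,. \]
This form is closed, so the structure is hyperkähler. The field $E$ which rescales $(a,y)$ satisfies $\mathcal L_Eg=2g$ and $g(E,\cdot)=d\re(\bar ay)$. Hence $\nabla E=\id$ and $g(E,E)=2\re(\bar ay)$. Clearly $M_N\cong\HH^\times\times\R^3\times N$.

Given $(\psi,c)$, choose $f:N\to\im\HH$ with $\psi^*\theta=\bar c\theta c-df$. The map
\[ (a,y,z)\mapsto\big(c^{-1}a,\ \bar cy+f(z)c^{-1}a,\ \psi(z)\big) \]
preserves $E$ and pulls $\tau$ back to $\bar c\tau+fc^{-1}da$. Since $\bar f=-f$, it preserves the Hermitian form. These maps are transitive on the pairs $(a,z)$. Those with $\psi=\id$, $c=1$ and constant $f$ are transitive on the remaining factor $\R^3$.
\end{proof}

\begin{lemma}\label{curv}
At a point with $a=1$, the $(0,4)$ curvature tensor of the cone is the pullback of that of $N$ under an $\HH$-linear surjection onto $T_zN$.
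\end{lemma}
\begin{proof}
The tensor $\nabla da$ is symmetric and $\HH$-linear in one argument, hence in both. As $\HH$ is not commutative, it vanishes. So $\ker da$ is parallel, and so is its null subbundle spanned by the $y$-directions. On the level set $a=1$ the metric restricts to the pullback of $g_N$. By the Koszul formula, the induced connection on the quotient of these two bundles is the Levi-Civita connection of $N$. This determines the curvature tensor on $\ker da$. The complement $\HH E$ lies in the kernel of the curvature tensor, because $\nabla E=\id$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} iii)]
Decompose $T=\HH^{p,q-1}=\Lambda'\oplus T'\oplus\Lambda$, where $\Lambda,\Lambda'$ are dual null subspaces of quaternionic dimension $\ell$ and $T'=(\Lambda\oplus\Lambda')^\perp$. Let $\mathcal R$ be the space of algebraic curvature tensors $S$ on $\Lambda'\cong\HH^\ell$ with $S(I_i\cdot,I_i\cdot,\cdot,\cdot)=S$. It is a real form of $S^4\C^{2\ell}$, of dimension $\binom{2\ell+3}{4}$, and its elements are invariant under unit quaternions \cite{Sal}.

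Extend $S\in\mathcal R$ by zero to a curvature tensor $R$ on $T$. The endomorphisms $R(v,w)$ are $\HH$-linear, map $T$ into $\Lambda$, and vanish on $T'\oplus\Lambda$. Hence they annihilate $R$. By Cartan's construction, $R$ is the curvature tensor of a simply connected hyperkähler symmetric space $N_S$, compare \cite{AC1}. Its transvection algebra is nilpotent, so $N_S$ is contractible and the form $\theta$ exists.

Every linear automorphism of $T$ which preserves $R$ as a $(1,3)$-tensor extends to an affine transformation of $N_S$. We apply this to right multiplication by a unit quaternion $c$, and to the map which acts by $t,t^2,t^3$ on $\Lambda',T',\Lambda$, where $t>0$. The Hermitian form is parallel, so this yields the maps $\psi$ of Lemma \ref{ansatz} for $|c|=1$ and for $c=t^2$. Composition gives all $c\in\HH^\times$. Thus $M_S:=M_{N_S}$ is homogeneous.

Suppose that $M_S\cong M_{S'}$. By homogeneity and Lemma \ref{curv}, some pullbacks of $S$ and $S'$ under $\HH$-linear surjections are $\HH$-linearly equivalent. Then $S$ and $S'$ become equivalent after dividing by their kernels, and so they lie in the same $GL(\ell,\HH)$-orbit. Conversely, every element of $GL(\Lambda')$ extends to a unitary map of $T$ which preserves the decomposition. So equivalent tensors give isomorphic spaces $N_S$, and the formula in the proof of Lemma \ref{ansatz} lifts the isomorphism to the spaces $M_S$.
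\end{proof}

Since $\binom{2\ell+3}{4}>4\ell^2$ for all $\ell\geq1$, every orbit has measure zero. So there are uncountably many orbits. The first family occurs in signature $(7,8)$.

\section{Why Completeness Does Not Restore the Correspondence}\label{compl}

For $q=1$ and $p\geq1$, the geodesically complete spaces are exactly those attached to long root pairs. This already fails in signature $(7,8)$, as the case $\mf g=\mf{su}(3)$ of the next result shows.

\begin{proposition}
Let $(\mf g,\mf k)$ be a long root pair with $\mf g$ compact and not symplectic, and let $\dim M(\mf g,\mf k)=4p+3$. Then the tangent bundle of the cone $C_0$ over $M(\mf g,\mf k)$ contains a complete, simply connected homogeneous 3-Sasakian hypersurface $M$ of signature $(4p+3,4p+4)$. No semisimple group of automorphisms is transitive on $M$.
\end{proposition}
\begin{proof}
We use the complete and vertical lifts of \textsc{Yano} and \textsc{Kobayashi} \cite{YK}. The complete lifts $g^c,I_i^c$ form a hyperkähler structure of split signature on $TC_0$, with $\nabla E^c=\id$ and curvature $R^c$. Its geodesics are the Jacobi fields along geodesics of $C_0$. At $v\in TC_0$ we have $g^c(E^c,E^c)=2g(E,v)$. Let $M=\{2g(E,v)=1\}$, which is an affine bundle over $C_0$.

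The complete and vertical lifts of $\mf g$ are infinitesimal automorphisms of $M$. The differential of the dilation of $C_0$ by $t$, followed by multiplication of the fibers by $t^{-2}$, is an automorphism as well. The complete lifts and these dilations are transitive on $C_0$, and the vertical lifts are transitive on the fibers. So $M$ is homogeneous.

Consider a geodesic of $TC_0$ which starts on $M$ with velocity $w\in TM$. Along it, $r^2=1+t^2g^c(w,w)$. Its radial projection is the geodesic of $M$ with initial velocity $w$, in the parameter $\int dt/r^2$. On the interval where $r^2>0$, this parameter runs through $\R$ if $g^c(w,w)\leq0$, and through $(-\pi/2,\pi/2)$ if $g^c(w,w)=1$. The starting point is arbitrary, so $M$ is complete provided that the geodesic of $TC_0$ exists on this whole interval.

That geodesic is a Jacobi field $V$ along a geodesic $\gamma$ of $C_0$, and it exists as long as $\gamma$ does. The geodesic $\gamma$ is defined on $\R$ unless it runs radially into the vertex. In that case $V$ is affine in a parallel frame, because $R(\cdot,E)=0$. So $r^2=2g(E,V)$ tends to zero at the vertex, as required.

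The cone $C_0$ is not flat, so $R^c\neq0$. But $R^c$ vanishes whenever two arguments are vertical, and the vertical subspace is maximal isotropic. Hence the full contraction $|R^c|^2$ is zero. For the cone over a space $M(\mf g',\mf k')$, the complexified curvature tensor depends only on the complexified pair. Comparison with the compact form shows that $|R|^2=0$ implies $R=0$ there. So $M$ is not of this form, and Theorem \ref{main} i) gives the last claim.
\end{proof}

\section{Deriving the Remaining Corollaries}\label{cons}

The Reeb leaves of a homogeneous 3-Sasakian manifold of signature $(4p+3,4q)$ form a homogeneous qK manifold of signature $(4p,4q)$ and scalar curvature $16n(n+2)$. Conversely, the bundle of quaternionic frames of such a qK manifold, its \emph{Konishi bundle}, is 3-Sasakian. The two constructions are inverse to each other up to coverings \cite{Swa}.

\begin{proof}[Proof of Corollary \ref{finite}]
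The cases $q\leq1$ and $p\geq1$, $q\geq2$ follow from Theorem \ref{main}. Let $p=0$ and $q\geq2$. After reversing the sign of the metric, the leaf space is one of the finitely many spaces in Theorem \ref{neg}. A parallel quaternionic structure on it is a simple ideal of the holonomy algebra, so there are only finitely many choices. Each choice determines $M$ as the universal cover of the Konishi bundle.

In dimension $7$ we obtain the pairs belonging to $\mf{su}(3)$, $\mf{sp}(2)$, $\mf{su}(2,1)$ and $\mf{sp}(1,1)$. In dimension $11$ there are the Riemannian spaces of $\mf{su}(4)$, $\mf{sp}(3)$ and $\mf g_2$, their three non-compact duals with $p=0$, and the five spaces of Corollary \ref{list} with $p=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{qK}]
If the automorphism group is transitive on the twistor space, then its isotropy group is transitive on the twistor sphere and so maps onto $SO(3)$. The Konishi bundle is then homogeneous. By Corollary \ref{list} it is locally isomorphic to some $M(\mf g)$, whose leaf space is the symmetric space of the pair $(\mf g,\mf h\oplus\mf k)$.

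For $p\geq1$ and $q\geq2$, the leaf spaces of the manifolds $M_S$ give uncountably many examples, since an isomorphism of qK manifolds lifts to the Konishi bundles. For $q=1$ and $p\geq2$, we take the examples of signature $(4,4p)$ and reverse the sign of the metric.
\end{proof}

\begin{thebibliography}{dWVP}
\bibitem[AC1]{AC1} D. V. Alekseevsky and V. Cortés, \emph{Classification of indefinite hyper-Kähler symmetric spaces}, Asian J. Math. 5 (2001).
\bibitem[AC2]{A​C2}\end{thebibliography}
\end{document}
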